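\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\def\A{\mathcal{A}} \def\D{\mathcal{D}} \def\G{\mathcal{G}} \def\cH{\mathcal{H}}
\def\I{\mathcal{I}} \def\cP{\mathcal{P}} \def\cE{\mathcal{E}} \def\cR{\mathcal{R}}
\def\C{\mathbb{C}} \def\E{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Real}{Re}

\title{Gradient Methods for Blind Super-Resolution with Near-Optimal Sample Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Blind super-resolution seeks $r$ point sources from $n$ Fourier samples when the point spread functions are unknown but lie in a known $s$-dimensional subspace. The best guarantee for gradient methods, due to Li, Cui and Zhang, requires $n\gtrsim s^2r^2\kappa^2\log^2(sn)$, where $\kappa$ is the condition number of the lifted Hankel matrix. We prove that their two methods, started from new initializations, need only $n\gtrsim sr\log^3(sn)$ under the same assumptions, and only $n\gtrsim sr\log^2(sn)$ when the sources are $4/n$-separated. Both bounds are free of $\kappa$ and optimal up to logarithmic factors. Each is also one logarithm below the best guarantee known for convex programming in its setting. The initializations converge linearly by themselves, for all admissible signals simultaneously, and the first is shown to be stable under noise. With no separation or incoherence of the sources, $n\gtrsim sr^2\log^3(sn)$ samples suffice.
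\end{abstract}

\section{Introduction}
Super-resolution is the task of locating point sources from low-frequency measurements. In microscopy, seismology and channel estimation, the point spread functions (PSFs) are often unknown and differ from source to source. This blind problem becomes well posed when the PSFs belong to a known subspace, and lifting then turns it into the recovery of a structured matrix \cite{Ahmed,Chi,Yang}. With $r$ sources and a subspace of dimension $s$, there are about $sr$ unknowns.

The vectorized Hankel lift (VHL) of Chen et al.\ \cite{VHL} maps the target to a matrix $M_\star$ of rank $r$. Mao and Chen \cite{PGD} recovered its factors by projected gradient descent (PGD-VHL). Li, Cui and Zhang \cite{LCZ} removed the regularization and obtained two faster methods, vanilla gradient descent (VGD-VHL) and scaled gradient descent (ScalGD-VHL). The stronger of their guarantees, for ScalGD-VHL, requires
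\begin{equation}\label{eq:old}
n\gtrsim\mu_0^2\mu_1s^2r^2\kappa^2\log^2(sn),
\end{equation}
where $\mu_0,\mu_1$ are incoherence parameters and $\kappa$ is the condition number of $M_\star$.

\subsection{Motivation and Contributions}
Condition \eqref{eq:old} is quadratic in the number of unknowns, and a single weak source makes it arbitrarily demanding. Convex methods have neither defect, but they solve large semidefinite programs (SDPs). We show that fast methods need not pay this price in samples. Table~\ref{tab:comp} compares the guarantees.

\begin{table}[h]
\centering
\caption{Guarantees for blind super-resolution, with $\mu_0,\mu_1$ suppressed. A spectral step computes $r$ leading singular vectors or eigenvectors.}
\label{tab:comp}
\begin{tabular}{c|c|c|c|c}\hline
Algorithm & Sources & Sample complexity & Spectral steps & Gradient iterations\\\hline\hline
VHL \cite{VHL} & incoherent & $sr\log^4(sn)$ & \multicolumn{2}{c}{SDP}\\
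PGD-VHL \cite{PGD} & incoherent & $s^2r^2\kappa^2\log^2(sn)$ & $1$ & $s^2r^2\kappa^2\log(1/\varepsilon)$\\
VGD-VHL \cite{LCZ} & incoherent & $s^2r^2\kappa^3\log^2(sn)$ & $1$ & $\kappa\log(1/\varepsilon)$\\
ScalGD-VHL \cite{LCZ} & incoherent & $s^2r^2\kappa^2\log^2(sn)$ & $1$ & $\log(1/\varepsilon)$\\
Theorem~\ref{thm:main}(i) & incoherent & $sr\log^3(sn)$ & $\log(n\kappa)$ & $\log(1/\varepsilon)$\\\hline
Atomic norm \cite{Yang} & separated, random PSFs & $sr\log^3(sn)$ & \multicolumn{2}{c}{SDP}\\
Theorem~\ref{thm:main}(ii) & separated & $sr\log^2(sn)$ & $\log(n\kappa)$ & $\log(1/\varepsilon)$\\\hline
\end{tabular}
\end{table}

\begin{itemize}
\item[1)] Under the assumptions of \cite{LCZ}, we replace \eqref{eq:old} by $n\gtrsim\mu_0\mu_1sr\log^3(sn)$ for both gradient methods. The gradient updates are unchanged. The initialization is a thresholding iteration that penalizes subspaces concentrated near the border of the Hankel matrix.
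\item[2)] For $4/n$-separated sources, a second initialization, which has no tuning parameter, needs only $n\gtrsim\mu_0sr\log^2(sn)$.
\item[3)] The measurements do not have the restricted isometry property (RIP) on low-rank matrices. We prove that they do satisfy a weighted RIP, which covers all differences of incoherent matrices. This gives uniform and stable recovery without sample splitting.
\end{itemize}

\subsection{Related work}
\textbf{Blind super-resolution.} Yang, Tang and Wakin \cite{Yang} analyzed atomic norm minimization for sources separated by $4/(n-1)$, with PSF coefficients drawn uniformly from the sphere. The nuclear norm guarantee of \cite{VHL} allows arbitrary coefficients and has one more logarithm. Both results concern one fixed signal. The hard thresholding method of Zhu, Chen and Gao \cite{Zhu}, like the gradient methods above, needs order $s^2r^2$ samples.

\textbf{Nonconvex methods with linear dependence on the rank.} Such results are known for Gaussian matrix sensing \cite{Stoger}. Cai, Lu and You \cite{CLY} recently obtained one for matrix completion, also through an iterative initialization. Closest to our setting, Wu et al.\ \cite{Wu} proved a lifted RIP for Hankel matrices under dense Gaussian measurements, and recovery from $O(\kappa^2r\log r\log^2n)$ of them. Their property fails for the measurements studied here (Section~\ref{sec:challenges}).

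\textbf{Tools.} The RIP for measurement matrices of bounded spectral norm goes back to Liu \cite{Liu}, with six logarithms. Our Lemma~\ref{lem:dev} has two. It uses the amplitude levels of Haviv and Regev \cite{HR} together with one entropy potential shared by all levels. That device is due to Burstein, Iosevich and Krause \cite{BIK}, who used it for subsampled Fourier matrices. We prove a version for independent random matrices, using matrix exponentiated gradient updates \cite{TRW} and offset symmetrization \cite{LRS}. Our initializations modify iterative hard thresholding \cite{JMD,CWW}, and the second uses the shift invariance behind ESPRIT \cite{ESPRIT}. The local analysis follows the strategy of \cite{LCZ}, and scaled gradient descent is from \cite{Tong}.

\noindent\textbf{Notations.} The spectral, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$, and $\ip{Z}{Z'}=\tr(Z^HZ')$. We write $Z^\dagger$ for the pseudoinverse and $\mathcal T_r(Z)$ for a best rank-$r$ approximation. For an orthogonal projection $P$, put $P^\perp=I-P$. Let $[n]=\{0,\dots,n-1\}$, with $n\ge3$ throughout. The letters $C,C',C_0,c,c_1,c_2$ denote positive universal constants.

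\section{Problem formulation and Algorithms}
\subsection{Problem formulation}
Let the sources have distinct locations $\tau_k\in[0,1)$, amplitudes $d_k\ne0$ and unit PSF coefficient vectors $h_k\in\C^s$. With $z_k=e^{-2\pi\imath\tau_k}$, the samples are
\begin{equation}\label{eq:model}
y_j=b_j^Hx_j,\qquad x_j=\sum_{k=1}^rd_kh_kz_k^j,\qquad j\in[n],
\end{equation}
where the known vectors $b_j\in\C^s$ describe the subspace. We write $y=\A(X_\star)$ with $X_\star=[x_0,\dots,x_{n-1}]$. The goal is to recover $X_\star$, from which the source parameters can be extracted as in \cite{VHL}.

Fix $n_1+n_2=n+1$, and call the lift \emph{balanced} if $|n_1-n_2|\le1$. The $(i,l)$ block of $\cH(X)\in\C^{sn_1\times n_2}$ is column $i+l$ of $X$. Anti-diagonal $j$ contains $w_j=\min\{j+1,n-j,n_1,n_2\}$ blocks. Put $D=\diag(\sqrt{w_j})$, $\D(X)=XD$ and $\G=\cH\D^{-1}$, so that $\G^*\G=\I$.

The matrix $M_\star=\cH(X_\star)$ is taken to have rank $r$, which is automatic if $r\le\min\{n_1,n_2\}$. Its extreme nonzero singular values are $\sigma_1$ and $\sigma_r$, and $\kappa=\sigma_1/\sigma_r$. The loss of \cite{LCZ} and its gradient, as functions of the lifted matrix, are
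\begin{align*}
f(M)&=\tfrac12\|Dy-\A\G^*M\|_2^2+\tfrac12\|(\I-\G\G^*)M\|_F^2,\\
\nabla f(M)&=\G\A^*(\A\G^*M-Dy)+(\I-\G\G^*)M.
\end{align*}

\subsection{Algorithms}
Both initializations start at $M_0=0$ and produce matrices $M_t$ of rank at most $r$. Define the border weights
\[
W_1=\diag\big(\min\{i+1,n_1-i,n_2\}^{-1/2}\big)_{i\in[n_1]}\otimes I_s,\qquad
W_2=\diag\big(\min\{l+1,n_2-l,n_1\}^{-1/2}\big)_{l\in[n_2]}.
\]

\noindent\textbf{Algorithm 1 (penalized thresholding).} The inputs are a parameter $\gamma>0$ and a noise bound $\zeta$, which is $0$ for exact data. Repeat:
\begin{enumerate}
\item Set $Y=M_t-\nabla f(M_t)$ and $\lambda=\frac18\sqrt{2f(M_t)}+3\zeta$.
\item Let the columns of $V\in\C^{n_2\times r}$ be orthonormal eigenvectors for the $r$ largest eigenvalues of $Y^HY-\gamma\lambda^2W_2^2$.
\item Set $M_{t+1}=YVV^H$.
\end{enumerate}

For the second method let $m=\lceil n/16\rceil$. Let $J_+$ and $J_-$ select the first and the last $n_1-m$ block rows, respectively. Define $\cR(M^-,M^+)\in\C^{s\times n}$ as follows. For $j<n/2$, its column $j$ is the average of anti-diagonal $j+m$ of $M^-$. For $j\ge n/2$, it is the average of anti-diagonal $j-m$ of $M^+$.

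\smallskip
\noindent\textbf{Algorithm 2 (extrapolated thresholding).} Repeat:
\begin{enumerate}
\item For each sign, put $F=J_\pm M_t$ and $F'=J_\mp M_t$. Let $\Pi$ project onto the span of the eigenvectors of $F'F'^H-36FF^H$ with positive eigenvalues. Set $S_\pm=(\Pi^\perp F)^\dagger\Pi^\perp F'$.
\item Set $X=\cR(M_tS_-,M_tS_+)$.
\item Set $M_{t+1}=\mathcal T_r\big(\cH(X+\A^*(y-\A X))\big)$.
\end{enumerate}

\noindent\textbf{Gradient phase \cite{LCZ}.} After $t_0$ steps, take the compact SVD $M_{t_0}=U\Sigma V^H$ and set $L^0=U\Sigma^{1/2}$, $R^0=V\Sigma^{1/2}$. With $G=\nabla f(LR^H)$, the updates are
\begin{align*}
\text{VGD-VHL:}\quad&L_+=L-\eta GR,&&R_+=R-\eta G^HL,\\
\text{ScalGD-VHL:}\quad&L_+=L-\eta GR(R^HR)^{-1},&&R_+=R-\eta G^HL(L^HL)^{-1}.
\end{align*}
The estimate after $k$ updates is $X^k=\D^{-1}\G^*(L^k(R^k)^H)$.

\section{Theoretical guarantees}
\subsection{Preliminaries}
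The following two assumptions are those of \cite{LCZ}.
\begin{assumption}\label{as:inc}
In the compact SVD $M_\star=U_\star\Sigma_\star V_\star^H$, each $s\times r$ block row of $U_\star$ and each row of $V_\star$ has squared Frobenius norm at most $\mu_1r/n$.
\end{assumption}
\begin{assumption}\label{as:b}
The vectors $b_j$ are i.i.d., with $\E\,b_jb_j^H=I_s$ and $\|b_j\|_\infty^2\le\mu_0$.
\end{assumption}
These force $\mu_0,\mu_1\ge1$. The sources are \emph{$\Delta$-separated} if their wrap-around distances are at least $\Delta$. Put
\[
K=\mu_0s,\qquad\cE=\G(\A^*\A-\I)\G^*.
\]
Since $\|b_j\|_2^2\le K$, we have $0\preceq\I+\cE\preceq K\I$ and $\|\cE\|\le K$. For exact data and $Z=M-M_\star$,
\begin{equation}\label{eq:quad}
2f(M)=\ip{Z}{Z+\cE Z},\qquad\nabla f(M)=Z+\cE Z.
\end{equation}
Also $\|\D^{-1}\G^*M-X_\star\|_F\le\|Z\|_F$, so it suffices to bound the lifted error.

\subsection{Challenges and main results}\label{sec:challenges}
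The extra factor $\mu_0sr\kappa^2$ in \eqref{eq:old} arises because a single spectral step must land within $\sigma_r/\sqrt K$ of $M_\star$ in Frobenius norm. Under an RIP one could simply repeat that step. But if $s\ge2$ and $0\ne h\perp b_0$, the rank-one Hankel matrix $\cH(he_0^T)$ is invisible to the measurements, however large $n$ is.

This obstruction comes from the short anti-diagonals. Lemma~\ref{lem:rip} quantifies it by a nuclear norm weighted with $W_1$ and $W_2$. That norm is small for matrices with an incoherent row space or column space, and the penalty in Algorithm~1 keeps it small for every error $M_t-M_\star$. Summing the weights costs one logarithm. Algorithm~2 saves that logarithm by shifting the estimate, so that every column of $X$ is read from a long anti-diagonal.

In Algorithm~1 we take any $\gamma$ with
\begin{equation}\label{eq:gamma}
C_0\mu_0s\log^2(sn)\le\gamma\le\frac{n}{5\mu_1r\log n},
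\end{equation}
where $C_0$ is the constant of Lemma~\ref{lem:rip}. This interval is nonempty when $n\ge5C_0\mu_0\mu_1sr\log^3(sn)$. The three theorems below are proved in Appendices~\ref{app:main}, \ref{app:pen} and \ref{app:sep}.

\begin{theorem}[Exact recovery of VGD-VHL and ScalGD-VHL]\label{thm:main}
Let Assumption~\ref{as:b} hold, and suppose that either
\begin{itemize}
\item[(i)] Assumption~\ref{as:inc} holds, $n\ge C\mu_0\mu_1sr\log^3(sn)$, and Algorithm~1 is used with \eqref{eq:gamma}; or
\item[(ii)] the lift is balanced, the sources are $4/n$-separated, $n\ge C\mu_0sr\log^2(sn)$, and Algorithm~2 is used.
\end{itemize}
Let $t_0\ge\log_2(2n\sqrt r\kappa)$. With probability at least $1-c_1(sn)^{-c_2}$, for all $k\ge0$,
\begin{align*}
\|X^k-X_\star\|_F^2&\le(1-0.8\eta\sigma_r)^k\,\sigma_r^2/n^2&&\text{for VGD-VHL with }0<\eta\le1/(5\sigma_1),\\
\|X^k-X_\star\|_F^2&\le(1-0.9\eta)^{2k}\,\sigma_r^2/n^2&&\text{for ScalGD-VHL with }0<\eta\le2/3.
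\end{align*}
In case (i), the event does not depend on $X_\star$.
\end{theorem}

\begin{theorem}[Uniform and stable recovery of Algorithm~1]\label{thm:pen}
Let Assumption~\ref{as:b} and \eqref{eq:gamma} hold. With probability at least $1-3(sn)^{-10}$, for every $M_\star$ satisfying Assumption~\ref{as:inc} and all data $y=\A(X_\star)+e$ with $\|De\|_2\le\zeta$,
\[
\|M_t-M_\star\|_F\le2^{-t}\|M_\star\|_F+20\zeta\qquad(t\ge0).
\]
The same holds if step~2 only returns an orthonormal $V$ for which $\tr V^H(Y^HY-\gamma\lambda^2W_2^2)V$ is within $\lambda^2$ of its maximum.
\end{theorem}

\begin{theorem}[Uniform recovery of Algorithm~2]\label{thm:sep}
Let Assumption~\ref{as:b} hold, let the lift be balanced, and let $n\ge C\mu_0sr\log^2(sn)$. With probability at least $1-3(sn)^{-10}$, for every signal \eqref{eq:model} with $4/n$-separated sources,
\[
\|M_t-M_\star\|_F\le2^{-t}\|M_\star\|_F\qquad(t\ge0).
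\]
\end{theorem}

\begin{remark}[Computational cost]
We use $O(\log(n\kappa))$ spectral steps where \cite{LCZ} uses one. In both algorithms the gradient step produces a block Hankel matrix, so a matrix-vector product inside a spectral step costs $O(sn\log n)$. The rest of each step costs $O(sr^2n+srn\log n)$ in factored form, as does one gradient iteration. Like \cite{LCZ}, we do not analyze the inner eigensolver.
\end{remark}

\begin{remark}[Stopping the initialization]
In case (i), $\kappa$ need not be known: stop when $\sqrt{2f(M_t)}\le\sigma_r(M_t)/(3n)$. By \eqref{eq:loss} below and Weyl's inequality, this test implies $\|M_t-M_\star\|_F\le\sigma_r/(2n)$, which is all the proof uses. The test is passed once the error is at most $\sigma_r/(4n)$.
\end{remark}

\section{Discussion}
\subsection{The demand for samples and incoherence}
The factor $\mu_0sr$ is necessary. Let $b_j$ be $\sqrt{\mu_0}$ times a random sign vector with probability $1/\mu_0$, and zero otherwise. This satisfies Assumption~\ref{as:b}. If $n\le\mu_0sr/2$, then by Markov's inequality fewer than $sr$ of the $b_j$ are nonzero with probability at least $1/2$. The $sr$ entries of the vectors $d_kh_k$ are then undetermined, even when the locations are known.

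Assumption~\ref{as:inc} can be dropped at the cost of a factor $r$. Lemma~\ref{lem:auto} shows that it holds with $\mu_1=64r$ for any locations once $n\ge32r^2$. This gives the following consequence.

\begin{corollary}[No separation]\label{cor:nosep}
Let Assumption~\ref{as:b} hold and let the lift be balanced. If $n\ge C'\mu_0sr^2\log^3(sn)$, then Theorems~\ref{thm:main}(i) and \ref{thm:pen} apply, with $\mu_1=64r$, to all signals \eqref{eq:model} simultaneously.
\end{corollary}

The independence from $\kappa$ matters here, since $\kappa$ can grow without bound as two sources approach each other. The corollary concerns $X_\star$. It does not assert that very close locations can be extracted stably from a noisy estimate.

\subsection{Extension to other problems}
Take $s=1$, and let $b_j$ equal $p^{-1/2}$ with probability $p$ and $0$ otherwise. Then $\mu_0=1/p$, and \eqref{eq:model} is Hankel matrix completion with $pn$ expected observations. Theorem~\ref{thm:pen} needs $pn\gtrsim\mu_1r\log^3n$, and Theorem~\ref{thm:sep} needs $pn\gtrsim r\log^2n$. For comparison, the nuclear norm guarantee of \cite{ChenChi} has order $r\log^4n$, and the nonconvex guarantee of \cite{CWW} is quadratic in $r$. The proof of Theorem~\ref{thm:pen} never uses $|z_k|=1$, so it also covers damped signals that satisfy Assumption~\ref{as:inc}.

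\section{Conclusions}
With an iterative initialization, gradient methods solve blind super-resolution from a number of samples that is linear in $sr$ up to logarithms and independent of $\kappa$. We have not determined whether the one-step spectral initialization can achieve the same, or whether the remaining logarithms are needed. The results are theoretical, and the constants have not been optimized.

\appendices
\section{Proof of Theorem \ref{thm:main}}\label{app:main}
For a rank-$r$ matrix $M$ with column and row space projections $P$ and $Q$, let $\cP_M(Z)=Z-P^\perp ZQ^\perp$ be the projection onto its tangent space. Write $P_\star,Q_\star,\cP_\star$ when $M=M_\star$. For $C$ large, the following hold with the stated probability:
\begin{equation}\label{eq:start}
n\ge1000K,\qquad\|\cP_\star\cE\cP_\star\|\le0.03,\qquad\|M_{t_0}-M_\star\|_F\le\sigma_r/(2n).
\end{equation}
The third bound follows from Theorem~\ref{thm:pen} or \ref{thm:sep}, because $\|M_\star\|_F\le\sqrt r\kappa\sigma_r$. In case (i), the second is \eqref{eq:tangent}, which holds on the event of Theorem~\ref{thm:pen}. In case (ii), it follows from Lemma~\ref{lem:chen}, since $\mu_1\le8$ by Appendix~\ref{app:sep}. The rest of the proof is deterministic.

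\subsection{Local estimates}
\begin{lemma}\label{lem:local}
Assume \eqref{eq:start}. Let $M$ have rank at most $r$, put $Z=M-M_\star$ and $G=\nabla f(M)$, and suppose $\epsilon=\|Z\|_F\le\sigma_r/n$. Then $\sigma_r(M)\ge0.99\sigma_r$, and
\begin{gather*}
\|Z-\cP_MZ\|_F\le\epsilon/n,\qquad\|\cP_M\cE\cP_M\|\le0.04,\qquad\|\cP_M\cE Z\|_F\le0.04\epsilon,\\
|2f(M)-\epsilon^2|\le0.04\epsilon^2,\qquad\|G\|_F^2\le1.04K\epsilon^2.
\end{gather*}
\end{lemma}
\begin{proof}
Weyl's inequality gives the first claim. Since $P^\perp M_\star=-P^\perp Z$ and the ranks agree, $\|P-P_\star\|=\|P^\perp P_\star\|\le\epsilon/\sigma_r\le1/n$. The same holds for $Q$. Hence
\[
\|P^\perp ZQ^\perp\|_F=\|P^\perp M_\star Q_\star Q^\perp\|_F\le\epsilon/n,\qquad\|\cP_M-\cP_\star\|\le2/n.
\]
It follows that $\|\cP_M\cE\cP_M\|\le0.03+4K/n\le0.034$. Splitting $Z$ into $\cP_MZ$ and the remainder gives $\|\cP_M\cE Z\|_F\le0.035\epsilon$, and then $|\ip{Z}{\cE Z}|\le0.036\epsilon^2$. The last two claims follow from \eqref{eq:quad} and $(\I+\cE)^2\preceq K(\I+\cE)$.
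\end{proof}

\subsection{Linear convergence of ScalGD-VHL}
Let $M=LR^H$ be as in Lemma~\ref{lem:local}. Both factors have full column rank. Multiplying out the update gives
\[
L_+R_+^H-M_\star=Z-\eta\,\mathcal S(Z)-\eta\,\mathcal S(\cE Z)+\eta^2GM^\dagger G,\qquad\mathcal S(Z):=PZ+ZQ.
\]
The self-adjoint operator $\mathcal S+\I-\cP_M$ has eigenvalues in $\{1,2\}$. For $\eta\le2/3$ we therefore have $\|Z-\eta\mathcal S(Z)\|_F\le(1-\eta)\epsilon+\eta\epsilon/n$. Since $\mathcal S=\mathcal S\cP_M$, we have $\|\mathcal S(\cE Z)\|_F\le0.08\epsilon$. Finally,
\[
\|GM^\dagger G\|_F\le\frac{1.04K\epsilon^2}{0.99\sigma_r}\le0.002\epsilon.
\]
The new error is thus at most $(1-0.9\eta)\epsilon$, and induction proves the claim.

\subsection{Linear convergence of VGD-VHL}
Let $f_k$ and $\epsilon_k$ be the loss and the lifted error at step $k$. We show by induction that
\begin{equation}\label{eq:ind}
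\epsilon_k\le\sigma_r/n,\qquad f_k\le(1-0.8\eta\sigma_r)^kf_0,\qquad\|(L^k)^HL^k-(R^k)^HR^k\|_F\le2\eta(f_0-f_k).
\end{equation}
This holds at $k=0$. Assume it at step $k$, and drop the index.

The imbalance $\beta=\|L^HL-R^HR\|$ is at most $2\eta f_0\le0.01\sigma_r$. The squared nonzero singular values of $M$ are the eigenvalues of $(L^HL)^{1/2}R^HR(L^HL)^{1/2}$. Testing this matrix on an eigenvector of $L^HL$ with eigenvalue $a$ gives $a(a+\beta)\ge\sigma_r(M)^2$ and $a(a-\beta)\le\sigma_1(M)^2$. So the eigenvalues of $L^HL$, and likewise of $R^HR$, lie in $[0.98\sigma_r,1.02\sigma_1]$.

Put $g^2=\|GR\|_F^2+\|G^HL\|_F^2$. By Lemma~\ref{lem:local}, $0.95\epsilon\le\|\cP_MG\|_F\le1.04\epsilon$. The sum $\|PG\|_F^2+\|GQ\|_F^2$ lies between $\|\cP_MG\|_F^2$ and twice that. Hence
\begin{equation}\label{eq:pl}
1.6\sigma_rf_k\le0.88\sigma_r\epsilon^2\le g^2\le2.25\sigma_1\epsilon^2.
\end{equation}

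The update changes $M$ by $-\eta\Delta_1+\eta^2\Delta_2$, where $\Delta_1=GRR^H+LL^HG$ and $\Delta_2=GRL^HG$. Here $\Delta_1=\cP_M\Delta_1$, $\|\Delta_1\|_F^2\le2.04\sigma_1g^2$, $\ip{G}{\Delta_1}=g^2$ and $\|\Delta_2\|_F\le g^2/2$. Expanding the quadratic $f$ gives
\begin{align*}
f_{k+1}&\le f_k-\eta g^2+\tfrac12\eta^2\|G\|_Fg^2+1.04\eta^2\|\Delta_1\|_F^2+\tfrac14K\eta^4g^4\\
&\le f_k-\eta g^2(1-2.2\eta\sigma_1)\le f_k-\tfrac12\eta g^2,
\end{align*}
where we used $\|G\|_F\le0.002\sigma_1$ and $K\eta^2g^2\le0.001\sigma_1$. With \eqref{eq:pl}, this proves the second part of \eqref{eq:ind}.

The terms linear in $\eta$ cancel in $L_+^HL_+-R_+^HR_+$, as observed in \cite[Lemma~1]{LCZ}. So the imbalance grows in Frobenius norm by at most $\eta^2g^2\le2\eta(f_k-f_{k+1})$, which proves the third part.

For the first part, $f_k\le f_0$ and Lemma~\ref{lem:local} give $\epsilon_k\le1.05\epsilon_0$. By \eqref{eq:pl}, $\|\eta\Delta_1-\eta^2\Delta_2\|_F\le\epsilon_k/2$. Thus $\epsilon_{k+1}\le1.6\epsilon_0\le\sigma_r/n$, and the induction is complete. Lemma~\ref{lem:local} now gives $\epsilon_k^2\le1.1(1-0.8\eta\sigma_r)^k\epsilon_0^2$, which proves the theorem.\hfill$\square$

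\section{Proof of Theorem \ref{thm:pen}}\label{app:pen}
\subsection{A weighted restricted isometry property}
Both initializations rest on the following bound.

\begin{lemma}[Uniform deviation]\label{lem:dev}
Let $A_0,\dots,A_{n-1}\in\C^{d_1\times d_2}$ be independent random matrices with $\|A_j\|\le1$, and put $q(Z)=\sum_j|\ip{A_j}{Z}|^2$. Let $\delta\in(0,1)$ and $t>0$. With probability at least $1-3e^{-t}$, for all $Z$,
\[
|q(Z)-\E q(Z)|\le\delta\,\E q(Z)+C'\delta^{-3}\big(\log(d_1+d_2)\log(2n)+t\big)\|Z\|_*^2.
\]
\end{lemma}
\begin{proof}See Appendix~\ref{app:dev}.\end{proof}

Define the norms
\[
N(Z)=\min_{Z_1+Z_2=Z}\big(\|W_1Z_1\|_*+\|Z_2W_2\|_*\big),\qquad\|Z\|_\gamma=\big(\|Z\|_F^2+\gamma N(Z)^2\big)^{1/2}.
\]

\begin{lemma}[Weighted RIP]\label{lem:rip}
Let Assumption~\ref{as:b} hold and let $\gamma\ge C_0K\log^2(sn)$. With probability at least $1-3(sn)^{-10}$, for all $Z$ and $Z'$,
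\[
|\ip{Z}{\cE Z}|\le0.01\|Z\|_\gamma^2,\qquad|\ip{Z'}{\cE Z}|\le0.02\|Z\|_\gamma\|Z'\|_\gamma.
\]
\end{lemma}
\begin{proof}
The matrix $G_j=\G(b_je_j^T)$ has the block $b_j/\sqrt{w_j}$ at each position $(i,l)$ with $i+l=j$, so its columns have disjoint supports. At each such position,
\[
w_j\ge\min\{i+1,n_1-i,n_2\}\quad\text{and}\quad w_j\ge\min\{l+1,n_2-l,n_1\}.
\]
Hence the block diagonal matrix $A_j=K^{-1/2}\diag(W_1^{-1}G_j,\,G_jW_2^{-1})$ has $\|A_j\|\le1$.

Take a decomposition attaining $N(Z)$, and put $\tilde Z=\diag(W_1Z_1,Z_2W_2)$. Then
\[
\|\tilde Z\|_*=N(Z),\qquad Kq(\tilde Z)=\|\A\G^*Z\|_2^2,\qquad K\,\E q(\tilde Z)=\|\G^*Z\|_F^2\le\|Z\|_F^2.
\]
Lemma~\ref{lem:dev} with $\delta=0.01$ and $t=10\log(sn)$ gives the first inequality. For the second, normalize $\|Z\|_\gamma=\|Z'\|_\gamma=1$, rotate $Z'$ so that the inner product is real, and apply the first inequality to $Z\pm Z'$.
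\end{proof}

We work on this event, which does not depend on the signal. For $V\in\C^{n_2\times r}$ with orthonormal columns, put $p(V)=\gamma\|W_2V\|_F^2$. Assumption~\ref{as:inc} gives $r=\|U_\star\|_F^2\le n_1\mu_1r/n$, and so
\[
\|W_2V_\star\|_F^2\le\frac{\mu_1r}{n}\sum_{l\in[n_2]}\Big(\frac1{l+1}+\frac1{n_2-l}\Big)+\frac r{n_1}\le\frac{5\mu_1r\log n}{n}.
\]
The same bound holds for $\|W_1U_\star\|_F^2$. By \eqref{eq:gamma}, $p(V_\star)\le1$ and $\gamma\|W_1U_\star\|_F^2\le1$. The inequality $\|AB\|_*\le\|A\|_F\|B\|_F$ now yields
\begin{equation}\label{eq:N}
\sqrt\gamma\,N(Z_1+Z_2)\le\|Z_1\|_F+\sqrt{p(V)}\,\|Z_2\|_F\qquad\text{if }Z_1=P_\star Z_1,\ Z_2=Z_2VV^H.
\end{equation}
A tangent matrix $Z=P_\star Z+P_\star^\perp ZQ_\star$ thus has $\|Z\|_\gamma^2\le3\|Z\|_F^2$. Therefore
\begin{equation}\label{eq:tangent}
\|\cP_\star\cE\cP_\star\|\le0.03.
\end{equation}

\subsection{Linear convergence mechanism}
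\begin{lemma}[Penalized thresholding]\label{lem:denoise}
Let $\lambda>0$ and $Y=M_\star+E$, where $|\ip{Z'}{E}|\le\frac\lambda2\|Z'\|_\gamma$ for all $Z'$. Let $V$ maximize $\|YV\|_F^2-\lambda^2p(V)$ over orthonormal $n_2\times r$ matrices, up to an additive $\lambda^2$. Then $Z_+=YVV^H-M_\star$ satisfies
\[
\|Z_+\|_F\le3\lambda,\qquad\|Z_+\|_\gamma^2\le7\|Z_+\|_F^2.
\]
\end{lemma}
\begin{proof}
Put $Q=VV^H$, $p=p(V)$ and $a=\|M_\star Q^\perp\|_F$. Comparing $V$ with $V_\star$ gives
\[
\|YQ^\perp\|_F^2+\lambda^2p\le\|EQ_\star^\perp\|_F^2+2\lambda^2\le\|E\|_F^2+2\lambda^2.
\]
Expanding the left side, we obtain
\[
a^2+\lambda^2p\le2|\ip{M_\star Q^\perp}{E}|+\|EQ\|_F^2+2\lambda^2.
\]
By \eqref{eq:N}, $\|M_\star Q^\perp\|_\gamma\le\sqrt2a$ and $\|EQ\|_\gamma\le\sqrt{1+p}\,\|EQ\|_F$. The first term on the right is therefore at most $\sqrt2a\lambda\le a^2/2+\lambda^2$. Since $\|EQ\|_F^2=\ip{EQ}{E}$, the second is at most $\lambda^2(1+p)/4$. Hence
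\[
\tfrac12a^2+\tfrac34\lambda^2p\le\tfrac{13}4\lambda^2,
\]
and in particular $p\le5$. The decomposition $Z_+=-M_\star Q^\perp+EQ$ is orthogonal, so $\|Z_+\|_F^2\le a^2+\lambda^2(1+p)/4\le7\lambda^2$. By \eqref{eq:N} and Cauchy--Schwarz, $\gamma N(Z_+)^2\le(1+p)\|Z_+\|_F^2\le6\|Z_+\|_F^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pen}}
Let $Z=M_t-M_\star$ and $\epsilon=\|Z\|_F$. The induction hypothesis is $\|Z\|_\gamma^2\le7\epsilon^2$, which holds at $t=0$ by \eqref{eq:N}. Lemma~\ref{lem:rip} gives $|\ip{Z}{\cE Z}|\le0.07\epsilon^2$. The noise changes $\sqrt{2f}$ by at most $\zeta$, so \eqref{eq:quad} yields
\begin{equation}\label{eq:loss}
0.96\epsilon-\zeta\le\sqrt{2f(M_t)}\le1.04\epsilon+\zeta.
\end{equation}
Thus $0.12\epsilon+2.8\zeta\le\lambda\le0.13\epsilon+3.2\zeta$. If $\lambda=0$, then $M_t=Y=M_{t+1}=M_\star$ and there is nothing to prove.

Otherwise, write $E=Y-M_\star=-\cE Z+\G\A^*De$. Lemma~\ref{lem:rip} gives $\|\A\G^*Z'\|_2\le1.01\|Z'\|_\gamma$, and hence
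\[
|\ip{Z'}{E}|\le(0.02\sqrt7\,\epsilon+1.01\zeta)\|Z'\|_\gamma\le\tfrac\lambda2\|Z'\|_\gamma.
\]
Lemma~\ref{lem:denoise} restores the induction hypothesis and gives $\|M_{t+1}-M_\star\|_F\le3\lambda\le\epsilon/2+10\zeta$. Iterating proves the theorem.\hfill$\square$

\section{Proof of Theorem \ref{thm:sep}}\label{app:sep}
\subsection{Stable extrapolation}
We may assume $n\ge32$. For every set $\Omega$ of consecutive integers with $7n/16-1\le|\Omega|\le n/2+1$, Lemma~\ref{lem:moitra} gives
\begin{equation}\label{eq:frame}
\frac n8\|v\|_2^2\le\sum_{j\in\Omega}\Big|\sum_kv_kz_k^j\Big|^2\le n\|v\|_2^2\qquad(v\in\C^r).
\end{equation}
This covers the lengths $n_1$, $n_2$ and $n_1-m$.

Write $M_\star=E_L\diag(d_k)E_R^T$, where $E_L$ has blocks $z_k^ih_k$ and $E_R$ has entries $z_k^l$. Apply \eqref{eq:frame} to $E_R$, and to each of the $s$ coordinates of $E_L$. Both matrices then have their squared singular values in $[n/8,n]$, and
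\begin{equation}\label{eq:rows}
\|u\|_2\le3\|J_\pm u\|_2\qquad\text{for every $u$ in the range of $E_L$}.
\end{equation}
The block rows of $E_L$ and the rows of $E_R$ have squared norm $r$. So Assumption~\ref{as:inc} holds with $\mu_1=8$.

Define $x_j$ for all integers $j$ by \eqref{eq:model}, and let $M_\star^\pm$ have the blocks $x_{i+l\pm m}$. Then
\[
\cR(M_\star^-,M_\star^+)=X_\star,\qquad J_\pm M_\star^\pm=J_\mp M_\star,\qquad M_\star^\pm=M_\star S_\star^\pm,
\]
where $S_\star^\pm=(E_R^T)^\dagger\diag(z_k^{\pm m})E_R^T$ has norm at most $3$.

\begin{lemma}[Extrapolation error]\label{lem:extra}
If $\epsilon=\|M_t-M_\star\|_F$, then $\|M_tS_\pm-M_\star^\pm\|_F\le75\epsilon$.
\end{lemma}
\begin{proof}
Put $Z=M_t-M_\star$. By the choice of $\Pi$,
\[
\Pi^\perp F'F'^H\Pi^\perp\preceq36\,\Pi^\perp FF^H\Pi^\perp,\qquad6\|\Pi F\|_F\le\|\Pi F'\|_F.
\]
The first relation puts the range of $\Pi^\perp F'$ inside that of $\Pi^\perp F$, so $\Pi^\perp FS_\pm=\Pi^\perp F'$. Multiplying it by $(\Pi^\perp F)^\dagger$ on the left and by the adjoint on the right gives $\|S_\pm\|\le6$.

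Next, $\|FS_\star^\pm-F'\|_F=\|J_\pm ZS_\star^\pm-J_\mp Z\|_F\le4\epsilon$, so $\|\Pi F'\|_F\le3\|\Pi F\|_F+4\epsilon$. With the second relation, this gives $6\|\Pi F\|_F\le\|\Pi F'\|_F\le8\epsilon$. Therefore $\|FS_\pm-F'\|_F=\|\Pi(FS_\pm-F')\|_F\le16\epsilon$, and
\[
\|J_\pm(M_\star S_\pm-M_\star^\pm)\|_F=\|FS_\pm-F'-J_\pm ZS_\pm+J_\mp Z\|_F\le23\epsilon.
\]
The columns of $M_\star S_\pm-M_\star^\pm$ lie in the range of $E_L$, so \eqref{eq:rows} bounds its Frobenius norm by $69\epsilon$. Adding $\|ZS_\pm\|_F\le6\epsilon$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sep}}
For a block diagonal matrix $\tilde Z=\diag(Z_0,Z_-,Z_+)$, define $\mathcal L(\tilde Z)=\cH^*Z_0+m\,\cR(Z_-,Z_+)$. Every anti-diagonal read by $\cR$ has at least $m$ blocks. Cauchy--Schwarz therefore gives $\|\mathcal L(\tilde Z)\|_F^2\le(n+m)\|\tilde Z\|_F^2\le2n\|\tilde Z\|_F^2$.

For $j<n/2$, entry $j$ of $\A\mathcal L(\tilde Z)$ equals $\sqrt K\ip{A_j}{\tilde Z}$, where
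\[
A_j=K^{-1/2}\diag\Big(\cH(b_je_j^T),\ \frac m{w_{j+m}}\cH(b_je_{j+m}^T),\ 0\Big).
\]
For $j\ge n/2$, use the third block and the index $j-m$ instead. In both cases $\|A_j\|\le1$. Apply Lemma~\ref{lem:dev} with $\delta=10^{-5}$ and failure probability $3(sn)^{-10}$. If $C$ is large, then for every such $\tilde Z$ of rank at most $6r$,
\begin{equation}\label{eq:rip2}
|\ip{\mathcal L(\tilde Z)}{(\A^*\A-\I)\mathcal L(\tilde Z)}|\le3\delta n\|\tilde Z\|_F^2.
\end{equation}

Now take $Z_0=M_{t+1}-M_\star$ and $Z_\pm=M_tS_\pm-M_\star^\pm$, each of rank at most $2r$. We have $M_{t+1}=\mathcal T_r(M_\star+E)$ with $E=\cH(\I-\A^*\A)\cR(Z_-,Z_+)$. Optimality gives $\|Z_0-E\|_F\le\|E\|_F$, that is, $\|Z_0\|_F^2\le2\Real\ip{Z_0}{E}$.

Normalize $Z_0$ and the pair $(Z_-,Z_+)$ separately, and apply \eqref{eq:rip2} to their sum and difference. This gives
\[
m\,|\Real\ip{Z_0}{E}|\le3\delta n\|Z_0\|_F\big(\|Z_-\|_F^2+\|Z_+\|_F^2\big)^{1/2}.
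\]
By $n/m\le16$ and Lemma~\ref{lem:extra}, $\|Z_0\|_F\le96\delta\cdot75\sqrt2\,\epsilon\le\epsilon/2$.\hfill$\square$

\section{Proof of the uniform deviation bound}\label{app:dev}
We prove Lemma~\ref{lem:dev}. By homogeneity, take $\|Z\|_*=1$. Put $d=d_1+d_2$, $\theta=\delta/3$, $\Lambda=20/\theta$ and $u_i=2^{-i}$. The matrices $A_j$ are held fixed in the first three steps, and $a_j=\ip{A_j}{Z}$.

\subsection{Encoding the measurements}
From the compact SVD $Z=U\Sigma V^H$, form
\[
\rho=\frac12\begin{bmatrix}U\\V\end{bmatrix}\Sigma\begin{bmatrix}U\\V\end{bmatrix}^H,\qquad
H_{j,\omega}=\begin{bmatrix}0&\omega A_j\\\bar\omega A_j^H&0\end{bmatrix}\quad(\omega\in\{\pm1,\pm\imath\}).
\]
Then $\rho\succeq0$, $\tr\rho=1$ and $\|H_{j,\omega}\|\le1$. For a Hermitian $\rho'$ with upper right block $\rho'_{12}$, put $a_j(\rho')=2\ip{A_j}{\rho'_{12}}$. We have $a_j(\rho)=a_j$ and $\tr(H_{j,\omega}\rho')=\Real(\bar\omega a_j(\rho'))$.

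For Hermitian $\Theta$, let $\rho_\Theta=e^\Theta/\tr e^\Theta$. Start from $\Theta=0$ and run through the levels $i=1,2,\dots$. At level $i$, while some pair satisfies $\tr H_{j,\omega}(\rho-\rho_\Theta)>u_i$, add $u_iH_{j,\omega}$ to $\Theta$ and write down the symbol $(j,\omega)$. When no such pair remains, write the symbol $\#$ and set $a_j^{(i)}=a_j(\rho_\Theta)$. The stopping rule gives
\begin{equation}\label{eq:approx}
|a_j-a_j^{(i)}|\le2u_i\qquad\text{for all }j.
\end{equation}
This also holds for $i=0$ with $a_j^{(0)}=0$.

The potential $\phi(\Theta)=\log\tr e^\Theta-\tr(\Theta\rho)$ is nonnegative, and $\phi(0)=\log d$. For Hermitian $H$ with $\|H\|\le1$, the Golden--Thompson inequality and Hoeffding's lemma give
\[
\log\tr e^{\Theta+uH}-\log\tr e^\Theta\le\log\tr(\rho_\Theta e^{uH})\le u\tr(\rho_\Theta H)+u^2/2.
\]
Each update at level $i$ therefore lowers $\phi$ by at least $u_i^2/2$. So every level ends, and the numbers $k_i$ of updates obey $\sum_ik_iu_i^2\le2\log d$. The word $\pi_i$ written by the end of level $i$ has length $|\pi_i|=i+k_1+\dots+k_i$. Hence
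\begin{equation}\label{eq:length}
\sum_{i\ge1}u_i^2|\pi_i|=\frac49+\frac43\sum_{i\ge1}k_iu_i^2\le4\log d.
\end{equation}

\subsection{Splitting by amplitude}
Set $v_j^{(i)}=|a_j^{(i)}|^2$ if $i$ is the first level at which $|a_j^{(i)}|\ge\Lambda u_i$, and $v_j^{(i)}=0$ otherwise. The vector $v^{(i)}$ depends on $Z$ only through the word $\pi_i$. Put $v=\sum_iv^{(i)}$.

If $i$ is that first level, then $|a_j^{(i-1)}|<2\Lambda u_i$. By \eqref{eq:approx}, $|a_j^{(i)}|\le(2\Lambda+6)u_i\le3\Lambda u_i$ and $|a_j-a_j^{(i)}|\le2|a_j^{(i)}|/\Lambda$. If there is no such level, then $a_j=0$. Consequently,
\begin{equation}\label{eq:levels}
\|v^{(i)}\|_\infty\le9\Lambda^2u_i^2,\qquad\big||a_j|^2-v_j\big|\le\frac5\Lambda v_j=\frac\theta4v_j.
\end{equation}

\subsection{Random signs}
Let $\xi_j$ be independent uniform signs. To each word $\pi$ assign $t_\pi=|\pi|\log(8n+2)+t$. The alphabet has $4n+1$ symbols, so $\sum_\pi e^{-t_\pi}\le e^{-t}$, the sum being over nonempty words. Apply Hoeffding's inequality and a union bound over the words that occur. With probability at least $1-2e^{-t}$, for all $Z$ and $i$,
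\[
\Big|\sum_j\xi_jv_j^{(i)}\Big|\le\sqrt{2t_{\pi_i}}\,\|v^{(i)}\|_2\le\frac\theta2\|v^{(i)}\|_1+\frac{9\Lambda^2}\theta u_i^2t_{\pi_i}.
\]
Sum over $i$, and use \eqref{eq:length} and \eqref{eq:levels}. With $\alpha=36\Lambda^2\theta^{-1}\log d\,\log(8n+2)$ and $\beta=3\Lambda^2/\theta$, we obtain
\[
\Big|\sum_j\xi_j|a_j|^2\Big|\le\frac{3\theta}4\|v\|_1+\alpha+\beta t\le\theta q(Z)+\alpha+\beta t.
\]
Thus $\Psi=\sup_Z\{|\sum_j\xi_j|a_j|^2|-\theta q(Z)\}$ satisfies $\Pr(\Psi>\alpha+\beta t)\le2e^{-t}$ for every $t>0$. Integrating this tail gives $\E e^{\Psi/(2\beta)}\le3e^{\alpha/(2\beta)}$.

\subsection{Symmetrization}
Now let the $A_j$ be random, and put $\Phi=\sup_Z\{|q-\E q|-\theta(q+\E q)\}$. Define $q'$ and $\Psi'$ from independent copies $A_j'$, with the same signs. Exchanging $A_j$ and $A_j'$ whenever $\xi_j=-1$ preserves their joint law and the sum $q+q'$. By Jensen's inequality and Cauchy--Schwarz,
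\[
\E e^{\Phi/(4\beta)}\le\E\exp\Big(\frac1{4\beta}\sup_Z\{|q-q'|-\theta(q+q')\}\Big)\le\E e^{(\Psi+\Psi')/(4\beta)}\le3e^{\alpha/(2\beta)}.
\]
Markov's inequality gives $\Phi\le2\alpha+4\beta t$ with probability at least $1-3e^{-t}$. On that event,
\[
(1-\theta)|q-\E q|\le2\theta\,\E q+2\alpha+4\beta t.
\]
Since $\theta=\delta/3$, the lemma follows.\hfill$\square$

\section{Technical Lemmas}
\begin{lemma}[{\cite[Corollary~III.9]{VHL}}, as stated in \cite{LCZ}]\label{lem:chen}
Fix $M_\star$ and $\varepsilon\in(0,1)$. Under Assumptions~\ref{as:inc} and \ref{as:b}, if $n\ge C'\varepsilon^{-2}\mu_0\mu_1sr\log(sn)$, then $\|\cP_\star\cE\cP_\star\|\le\varepsilon$ with probability at least $1-(sn)^{-c}$.
\end{lemma}

\begin{lemma}[\cite{Moitra}]\label{lem:moitra}
If the sources are $\Delta$-separated, then for every set $\Omega$ of consecutive integers and every $v\in\C^r$,
\[
\bigg|\sum_{j\in\Omega}\Big|\sum_kv_kz_k^j\Big|^2-|\Omega|\,\|v\|_2^2\bigg|\le(1/\Delta+1)\|v\|_2^2.
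\]
\end{lemma}

\begin{lemma}[Automatic incoherence]\label{lem:auto}
If the lift is balanced and $n\ge32r^2$, then every signal \eqref{eq:model} satisfies Assumption~\ref{as:inc} with $\mu_1=64r$.
\end{lemma}
\begin{proof}
For every integer $\ell\ge1$ there is a polynomial $\psi$ of degree at most $\ell$ with $\psi(0)=1$, $\psi(1)=0$ and $|\psi|\le e^{2/\ell}$ on the unit circle \cite{Halasz,LSV}. Products of such polynomials are a standard tool in Tur\'an's power sum method, and we use a matrix version. Take $\ell=\lfloor n_1/(2r)\rfloor\ge n/(8r)$. Put $\Gamma_0(z)=I_s$ and
\[
\Gamma_k(z)=\big(\Pi_k^\perp+\psi(z/z_k)\Pi_k\big)\Gamma_{k-1}(z),
\]
where $\Pi_k$ projects onto the span of $\Gamma_{k-1}(z_k)h_k$. Then $\Gamma_r(z)=I_s+\sum_{a=1}^{r\ell}B_az^a$, and $\Gamma_r(z_k)h_k=0$ for all $k$.

On the unit circle, $\|\Gamma_k\|^2\le e^{4k/\ell}$. Since $\Pi_k$ has rank at most one,
\[
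\|\Gamma_k\|_F^2\le\|\Gamma_{k-1}\|_F^2+(e^{4/\ell}-1)e^{4(k-1)/\ell}.
\]
Summing over $k$ and applying Parseval's identity gives $\sum_a\|B_a\|_F^2\le e^{4r/\ell}-1\le64r^2/n$.

The columns of $U_\star$ are combinations of the block vectors $(z_k^ih_k)_i$. So its block rows satisfy $U_\star^i=-\sum_aB_aU_\star^{i+a}$ whenever $i+r\ell<n_1$. As $\|U_\star\|=1$, this gives $\|U_\star^i\|_F^2\le64r^2/n$. Every other index has $i\ge r\ell$, and is handled by reversing the block rows and replacing $z_k$ by $\bar z_k$. The same argument with $s=1$ and $n_2$ in place of $n_1$ applies to $V_\star$.
\end{proof}

\end{document}
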